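# Necessary and sufficient conditions for half-line discreteness of block Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupin and Naboko gave sufficient conditions for a block Jacobi matrix to have discrete spectrum on a half-line, and asked for an "n-step" version of their theorem. We give a necessary and sufficient condition valid for all block Jacobi matrices. For scalar matrices we give a second one, in terms of explicit finite sums formed from the entries. We also extend the Romanov–Woracek discreteness criterion to block Jacobi matrices, and prove an n-step theorem with the optimal class of step patterns.

## 1. Known and new results

Let $A_n$ be invertible and $B_n$ Hermitian $d\times d$ matrices, and put
$$(\tau u)_n=A_{n-1}^*u_{n-1}+B_nu_n+A_nu_{n+1},\qquad n\ge1,\quad u_0=0 .$$
As in [KN], we assume that the minimal operator of $\tau$ in $\ell^2(\mathbb N;\mathbb C^d)$ has a self-adjoint extension $J$. The deficiency indices are at most $d$, so $\sigma_{\rm ess}(J)$ does not depend on the extension. We call $J$ *discrete on* a set if that set misses $\sigma_{\rm ess}(J)$. Scalars also denote multiples of the identity, and $x_\pm=\max(\pm x,0)$.

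### Previous results

**Theorem A** (Kupin–Naboko [KN]). *If $B_{2k}\le c$ for large $k$ and $B_{2k-1}\to+\infty$, then the spectrum in $(c,\infty)$ is discrete and accumulates only at $+\infty$.*

Their Theorem B is another sufficient condition, and it also requires $B_{2k-1}\to+\infty$. They showed that growth along every third site does not suffice, and left open the problem of finding an n-step version under additional assumptions. The strongest related results I know are the following.

- Budyka and Malamud [BM] give sufficient conditions, of dominant-diagonal type, for a block matrix to be discrete on all of $\mathbb R$.
- Świderski and Trojan [ST1, ST2] determine the essential spectrum, including half-line cases, for scalar periodically modulated entries under regularity assumptions.
- Romanov and Woracek [RW], extending Kac and Krein [KK], characterize discreteness on all of $\mathbb R$ for $2\times2$ canonical systems, and hence for $d=1$. Remling and Scarbrough [RS2] estimate the distance from a point to the essential spectrum in that setting. These criteria do not distinguish the two half-lines.
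- Semibounded $2\times2$ canonical systems are treated in [WW, RS1]. The operators of Theorem A need not be semibounded.

### The criterion for block matrices

Fix $c\in\mathbb R$ and put $A_0=1$. Let $P,Q$ be the matrix solutions of
$$A_{n-1}^*Y_{n-1}+B_nY_n+A_nY_{n+1}=cY_n\qquad(n\ge1)$$
with $P_0=0$, $P_1=1$, $Q_0=-1$, $Q_1=0$. For a matrix sequence $X$ define
$$\mu_n(X)^2=\sum_{j\le n\le k}\|X_kP_j^*\|_{\rm HS}^2,\qquad [X]=\limsup_{n\to\infty}\mu_n(X).$$
Constants $C_d$ depend only on $d$.

**Theorem 1.** *Suppose $c$ is not an eigenvalue of $J$.*

**(a)** *$c\notin\sigma_{\rm ess}(J)$ if and only if there is a Hermitian matrix $W$ such that $\Psi=Q+PW$ satisfies $[\Psi]<\infty$.*

*For any such $\Psi$ the following hold.*

**(b)** *$d^{-1/2}[\Psi]\le 1/\operatorname{dist}(c,\sigma_{\rm ess}(J))\le C_d[\Psi]$. In particular, $J$ is discrete on $\mathbb R$ if and only if $[\Psi]=0$.*

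**(c)** *$J$ is discrete on $[c,\infty)$ if and only if*
$$\inf_Z\,[\Psi-PZ]=0,$$
*where $(PZ)_n=P_nZ_n$ and $Z$ ranges over Hermitian sequences $Z_1\le Z_2\le\dots\le0$.*

**(d)** *Suppose $B_{2k}\le c-\delta$ and $B_{2k-1}\ge c+\delta$ for large $k$, with $\delta>0$. Then $\Psi$ exists, and $J$ is discrete on $(c-\delta,\infty)$ if and only if*
$$\lim_{n\to\infty}\ \sum_{j\le n\le k;\ j,k\text{ odd}}\|\Psi_kP_j^*\|_{\rm HS}^2=0 .$$

There are only countably many eigenvalues. So (a) and (c), applied at points decreasing to $c_0$, decide discreteness on any open half-line $(c_0,\infty)$. Part (d) gives the exact replacement for the hypothesis $B_{2k-1}\to+\infty$ when the odd and even diagonal blocks are separated.

### An explicit criterion for scalar matrices

Let $d=1$, with real entries $a_n\ne0$ and $b_n$. Let $J_{(j,k)}$ be the finite section on the sites $j+1,\dots,k-1$. For $j<k$ put
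$$K_{jk}=\frac{\det(c-J_{(j,k)})}{a_j\cdots a_{k-1}},\tag{1}$$
where the empty determinant is $1$. For a bounded real interval $I\subset[1,\infty)$, let $\theta_n=|I\cap[n,n+1)|$ and define
$$D(I)=\sum_{i<j}\theta_i\theta_jK_{ij}^2,$$
$$\mathcal N(I)=\sum_{i<j<k}\theta_i\theta_j\theta_k(K_{ij}K_{jk}K_{ik})_-+\sum_{i<j<k<l}\theta_i\theta_j\theta_k\theta_l(K_{ij}K_{jk}K_{kl}K_{il})_- .$$

**Theorem 2.** *For every scalar Jacobi matrix and every $c\in\mathbb R$, $J$ is discrete on $(c,\infty)$ if and only if*
$$\lim_{T\to\infty}\ \sup_{I\subset[T,\infty)}\frac{\mathcal N(I)}{(1+D(I))^3}=0.\tag{2}$$

Here $c$ may belong to the essential spectrum.

### The n-step problem

The *gaps* of an infinite set $S\subset\mathbb N$ are the differences of its consecutive elements.

**Theorem 3. (a)** *Let $B_{2k}\le c$ for large $k$, and let the $B_{2k-1}$ be uniformly bounded below. Suppose $B_n\to+\infty$ along an infinite set $S$ of odd integers with bounded gaps. Suppose that, as $n\to\infty$ through the odd integers outside $S$,*
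$$\|A_{n-1}^{-1}A_{n-2}^*\|=O(1),\qquad \|A_{n-1}^{-1}(1+|B_{n-1}-c|)^{1/2}\|\to0.\tag{3}$$
*Then the spectral projection of $J$ for $(c,\lambda)$ has finite rank for every $\lambda>c$. The same holds with the parities interchanged.*

**(b)** *Given an infinite set $S\subset\mathbb N$, consider all block Jacobi matrices such that*
$$\|A_n^{-1}\|\to0,\quad \sup_n\|A_n^{-1}A_{n-1}^*\|<\infty,\quad \sup_{n\notin S}\|B_n\|<\infty,\quad B_n\to+\infty\text{ along }S.\tag{4}$$
*Every one of them is discrete on some right half-line if and only if the gaps of $S$ are bounded and eventually even. For every other $S$, some scalar matrix satisfying (4) has $\sigma_{\rm ess}=\mathbb R$.*

If $S$ is the set of all odd integers, then (3) is void and (a) is Theorem A. For a new case, take $a_n=n^\kappa$ with $\kappa>0$, and any even $p$. Let $b_{pk}\to+\infty$ in any manner, and let all other $b_n$ vanish. Then $J$ is discrete on $(0,\infty)$.

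For $d=1$, Theorem 1(a),(b) is essentially contained in [RW, RS2]. To my knowledge the rest is new: Theorem 1(a),(b) for $d>1$, Theorem 1(c),(d), and Theorems 2 and 3.

In the proofs we shift $J$ so that $c=0$. Let $\mathcal D_N$ be the space of finitely supported sequences vanishing for $n\le N$. Its graph closure has finite codimension in $\operatorname{dom}J$.

## 2. Proof of Theorem 1

Put $M_n=\sum_{j\le n}P_j^*P_j$, so that $M_n\ge1$ for $n\ge1$ and
$$\mu_n(X)^2=\operatorname{tr}\Big(M_n\sum_{k\ge n}X_k^*X_k\Big).$$
For a vector sequence $f$ put $F_n=\sum_{j\le n}P_j^*f_j$.

### 2.1. A matrix Hardy inequality

This subsection uses nothing about $P$ except $P_1=1$. The scalar case of the next lemma is the classical weighted Hardy inequality [M]. The device of a Bellman function with a parameter is due to Nazarov, Pisier, Treil and Volberg. We follow its use by Culiuc and Treil [CT], who treat a different testing condition.

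**Lemma 4.** $\ \sum_n|X_nF_n|^2\le C_d\,\sup_n\mu_n(X)^2\,\|f\|^2$.

*Proof.* By homogeneity assume $\sup_n\mu_n(X)<1$. Fix $m$ and put $T_n=\eta+\sum_{k=n}^mX_k^*X_k$, with $\eta>0$ so small that $\operatorname{tr}(M_nT_n)\le1$ for $n\le m$. For $s\in[1,2]$ define
$$\mathcal B(F,M,T)=\langle(T^{-1}+sM)^{-1}F,F\rangle=\sup_y\big\{2\operatorname{Re}\langle F,y\rangle-\langle(T^{-1}+sM)y,y\rangle\big\}.$$
Since $2\operatorname{Re}\langle f_n,P_ny\rangle-s|P_ny|^2\le|f_n|^2$, we have
$$\mathcal B(F_n,M_n,T_n)\le\mathcal B(F_{n-1},M_{n-1},T_n)+|f_n|^2 .$$
The path $T_n(t)=T_n-tX_n^*X_n$, $0\le t\le1$, joins $T_n$ to $T_{n+1}$, and
$$\frac d{dt}\mathcal B(F_n,M_n,T_n(t))=-|r_{n,t}(s)|^2,\qquad r_{n,t}(s)=X_n(1+sM_nT_n(t))^{-1}F_n .$$
Telescoping, with $F_0=0$ and $\mathcal B\ge0$, gives
$$\sum_{n\le m}\int_0^1|r_{n,t}(s)|^2dt\le\|f\|^2.\tag{5}$$

The eigenvalues of $M_nT_n(t)$ are nonnegative with sum at most $1$. So $1\le\det(1+sM_nT_n(t))\le e^2$ for $s\in[1,2]$. By Cramer's rule, this determinant times $r_{n,t}(s)$ is a vector polynomial in $s$ of degree less than $d$, with value $X_nF_n$ at $s=0$. Equivalence of norms on such polynomials gives
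$$|X_nF_n|^2\le C_d\int_1^2|r_{n,t}(s)|^2ds .$$
Integrate in $t$, sum over $n$, use (5), and let $m\to\infty$. ∎

If every $X_nP_n^*$ is Hermitian, let $\Gamma(X)$ be the Hermitian block matrix with $\Gamma(X)_{kj}=X_kP_j^*$ for $j\le k$.

**Lemma 5.** *$\Gamma(X)$ is bounded if and only if $[X]<\infty$. In that case its essential norm satisfies*
$$d^{-1/2}[X]\le\|\Gamma(X)\|_{\rm ess}\le C_d[X].$$

*Proof.* The corner $j\le n\le k$ of $\Gamma(X)$ has rank at most $d$ and Hilbert–Schmidt norm $\mu_n(X)$. The corresponding corners of a compact operator tend to zero in norm. This gives necessity and the lower bound.

If $[X]<\infty$, then $X$ is square summable and $\sup_n\mu_n(X)<\infty$. Lemma 4 bounds the lower triangular part of $\Gamma(X)$, and hence $\|\Gamma(X)\|\le C_d\sup_n\mu_n(X)$. Replacing $X_k$ by $0$ for $k<m$ is a finite-rank change, and it replaces the supremum by $\sup_{n\ge m}\mu_n(X)$. ∎

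### 2.2. Parts (a) and (b)

Put $K_{jk}=Q_kP_j^*-P_kQ_j^*$. It solves the recurrence in $k$, and $K_{kj}=-K_{jk}^*$. We have the standard identities
$$K_{nn}=0,\qquad K_{n,n+1}=A_n^{-1}.\tag{6}$$
Indeed, $K_{00}=K_{11}=0$ and $K_{01}=1$. Given $K_{n-1,n-1}=K_{nn}=0$ and $K_{n-1,n}=A_{n-1}^{-1}$, the recurrence gives in turn $K_{n,n+1}=A_n^{-1}$, then $K_{n-1,n+1}=-A_n^{-1}B_nA_{n-1}^{-1}$, and then $K_{n+1,n+1}=0$. For $d=1$, expansion of the determinant shows that this $K$ agrees with (1).

Let $\Psi=Q+PW$ with $W$ Hermitian. By (6), $\Psi_nP_n^*$ is Hermitian. The $j$th block column of $\Gamma(\Psi)$ is $k\mapsto P_k\Psi_j^*+1_{k>j}K_{jk}$. So (6) gives $\tau\Gamma(\Psi)=1$ entrywise.

Suppose $0\notin\sigma_{\rm ess}(J)$. Then $J^{-1}$ is bounded, and its first block column is $\Psi=Q+PW$ with $W=(J^{-1})_{11}$. The Hermitian matrix $J^{-1}-\Gamma(\Psi)$ has zero first block column, and hence zero first block row. Its columns solve $\tau u=0$, so they vanish. By Lemma 5, $[\Psi]<\infty$.

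Conversely, let $[\Psi]<\infty$. Then $G=\Gamma(\Psi)$ is bounded and self-adjoint, and $\tau Gf=f$ for all $f\in\ell^2$ by continuity. Thus $G^{-1}$ is a self-adjoint restriction of the maximal operator, hence an extension of the minimal one. Consequently
$$\sigma_{\rm ess}(J)=\{1/x:\ x\in\sigma_{\rm ess}(G),\ x\ne0\}.$$
This proves (a), and Lemma 5 gives (b). It also shows that $J$ is discrete on $[0,\infty)$ exactly when $G_+$ is compact.

### 2.3. Part (c)

*Sufficiency.* Let $Z_1\le Z_2\le\dots\le0$. The entries of $\Gamma(PZ)$ are $P_kZ_{\max(j,k)}P_j^*$. So for $f$ supported in $[1,m]$,
$$\langle\Gamma(PZ)f,f\rangle=\langle Z_mF_m,F_m\rangle+\sum_{n<m}\langle(Z_n-Z_{n+1})F_n,F_n\rangle\le0 .$$
If $[\Psi-PZ]<\infty$, it follows that $G\le\Gamma(\Psi-PZ)$, and so $\max\sigma_{\rm ess}(G)\le C_d[\Psi-PZ]$. Hence $G_+$ is compact if the infimum is zero.

*Necessity.* Let $G_+$ be compact and let $\varepsilon>0$. Let $\Pi_n$ be the projection onto the sites $k\ge n$. Choose $n_0$ with $\|G_+\Pi_n\|\le\varepsilon/2$ for $n\ge n_0$. For these $n$, the compression $G_n$ of $G$ to $\operatorname{ran}\Pi_n$ satisfies $\varepsilon-G_n\ge\varepsilon/2$. Define
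$$\psi_nv=(\Psi_kv)_{k\ge n},\qquad Z_n=-\psi_n^*(\varepsilon-G_n)^{-1}\psi_n\le0 .$$
Put $Z_n=Z_{n_0}$ for $n<n_0$, and $R=\Psi-PZ$.

Fix $v\in\mathbb C^d$ and $n\ge n_0$. Then $-\langle Z_nv,v\rangle$ is the maximum over $g\in\operatorname{ran}\Pi_n$ of
$$\mathcal F(g)=2\operatorname{Re}\sum_k\langle\Psi_kv,g_k\rangle+\langle Gg,g\rangle-\varepsilon\|g\|^2 .$$
The maximizer is $f=(\varepsilon-G_n)^{-1}\psi_nv$. The $n$th row of its defining equation reads
$$\varepsilon f_n=\Psi_nv+P_n\psi_n^*f=R_nv .$$
For $g\in\operatorname{ran}\Pi_{n+1}$ we therefore have
$$\mathcal F(f)-\mathcal F(g)\ge\tfrac\varepsilon2\|f-g\|^2\ge\tfrac1{2\varepsilon}|R_nv|^2 .$$
Maximizing over $g$ gives $R_n^*R_n\le2\varepsilon(Z_{n+1}-Z_n)$. So $Z$ is nondecreasing, and
$$\sum_{k\ge n}R_k^*R_k\le-2\varepsilon Z_n.\tag{7}$$

It remains to bound $Z_n$ uniformly as $\varepsilon\to0$. Let $h_j=P_jM_n^{-1}v$ for $j\le n$, and $h_j=0$ for $j>n$. Then $(Gh)_k=\Psi_kv$ for $k\ge n$, and $\|h\|^2=\langle M_n^{-1}v,v\rangle$. Write $G=G_+-G_-$ and use $\langle G_-(h+g),h+g\rangle\ge0$. For $g\in\operatorname{ran}\Pi_n$ this gives
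$$\mathcal F(g)\le\langle G_-h,h\rangle+\varepsilon\|h\|\|g\|-\tfrac\varepsilon2\|g\|^2\le(\|G\|+\varepsilon)\|h\|^2 .$$
Hence $-Z_n\le(\|G\|+\varepsilon)M_n^{-1}$. By (7), $[R]^2\le2d\varepsilon(\|G\|+\varepsilon)$, which tends to $0$ with $\varepsilon$.

### 2.4. Part (d)

Let $\Pi_o,\Pi_e$ be the projections onto the odd and even sites. For $u\in\mathcal D_N$ with $N$ large, the off-diagonal terms cancel in
$$\operatorname{Re}\langle Ju,(\Pi_o-\Pi_e)u\rangle=\sum_n(-1)^{n-1}\langle B_nu_n,u_n\rangle\ge\delta\|u\|^2.\tag{8}$$
So $\|Ju\|\ge\delta\|u\|$ on $\mathcal D_N$. Thus $J$ is discrete on $(-\delta,\delta)$, and $\Psi$ exists.

Put $G_o=\Pi_oG\Pi_o$ and $G_e=\Pi_eG\Pi_e$. In (8) we have $u=GJu$, and the closure of $J\mathcal D_N$ has finite codimension. Hence $G_o-G_e\ge\delta G^2$ in the Calkin algebra. In that algebra it follows that
$$G_o\ge\delta\,\Pi_oG^2\Pi_o\ge0,\qquad G_e\le0 .$$
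If $G\le0$ there, then $G_o=0$. If $G_o=0$ there, then $G\Pi_o=0$, so $G=G_e\le0$.

Thus $G_+$ is compact exactly when $G_o$ is. Now apply Lemma 5 with the even terms of $P$ and $\Psi$ replaced by zero. ∎

## 3. Proof of Theorem 2

### 3.1. Reformulation by closed plane curves

We first claim that $J$ is discrete on $(0,\infty)$ if and only if for every $\varepsilon>0$ there is $N$ such that
$$\langle Ju,u\rangle\le\varepsilon(\|u\|^2+\|Ju\|^2)\qquad(u\in\mathcal D_N).\tag{9}$$
In the graph inner product, the left side is the quadratic form of $\Phi=J(1+J^2)^{-1}$. Discreteness on $(0,\infty)$ means that $\Phi_+$ is compact. By finite codimension, (9) implies this. Conversely, graph-normalized vectors $u^{(N)}\in\mathcal D_N$ tend weakly to zero in the graph space, so compactness of $\Phi_+$ implies (9). Since the entries are real, it suffices to test (9) on real $u$.

Put $\xi(t)=(P_n,Q_n)^{\mathsf T}\ne0$ for $t\in[n,n+1)$. Write $v\wedge w=\det(v,w)$, and put
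$$K(s,t)=\xi(s)\wedge\xi(t)=K_{\lfloor s\rfloor\lfloor t\rfloor},\qquad\Omega(I)=\int_I\xi\xi^{\mathsf T}.$$
Then, with all variables in $I$,
$$D(I)=\iint_{s<t}K(s,t)^2=\det\Omega(I),$$
$$\mathcal N(I)=\sum_{m=3,4}\int_{t_1<\dots<t_m}\big(K(t_1,t_2)\cdots K(t_{m-1},t_m)\,K(t_1,t_m)\big)_- .$$

Call a real, compactly supported $f\in L^2$ a *loop* if $\int f\xi=0$. To a loop we attach
$$x(t)=\int_1^tf\xi,\qquad u=x\wedge\xi,\qquad \mathcal A(f)=\int fu=\int x\wedge x',\qquad E(f)=\int(f^2+u^2).$$
Thus $\mathcal A(f)$ is twice the signed area of the closed curve $x$.

On $[n,n+1)$ the function $u$ is the constant $u_n=\sum_{j<n}K_{jn}\int_j^{j+1}f$. This sequence is finitely supported, and $(Ju)_n=\int_n^{n+1}f$ by (6). So $\mathcal A(f)=\langle Ju,u\rangle$ and $\|Ju\|\le\|f\|$. Conversely, for real $u\in\mathcal D_1$ the step function $f=Ju$ is a loop by summation by parts, and it reproduces $u$ by uniqueness for the recurrence. Therefore discreteness on $(0,\infty)$ is equivalent to the following condition.

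**(G)** For every $\varepsilon>0$, all loops supported sufficiently far to the right satisfy $\mathcal A(f)\le\varepsilon E(f)$.

Let $\alpha(I)$ be the supremum of $\mathcal A(f)$ over loops supported in $I$ with $\|f\|\le1$. Call a sequence of intervals $I_k$ *admissible* if $\inf I_k\to\infty$ and $\sup_kD(I_k)<\infty$.

### 3.2. Localization

The next lemma is in the spirit of the localization in [LS], with $D$ in place of length.

**Lemma 6.** *(G) holds if and only if $\alpha(I_k)\to0$ for every admissible sequence.*

*Proof.* A loop supported in $I$ satisfies $\|u\|^2\le D(I)\|f\|^2$. This proves necessity.

Now assume the condition on $\alpha$. If $D$ is bounded on the subintervals of some half-line, (G) is immediate. Otherwise, by continuity, choose $1=t_0<t_1<\cdots$ so that the intervals $\Delta_j=[t_j,t_{j+1}]$ have $D(\Delta_j)=1$. Since $D$ is superadditive, $t_j\to\infty$.

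Fix an integer $L\ge2$. For $j\ge1$ put $D_j=\min\{L,D(\Delta_{j-1}\cup\Delta_j)\}\ge1$. Choose subintervals $U_j\supset\Delta_{j-1}$ and $V_j\supset\Delta_j$ of $\Delta_{j-1}\cup\Delta_j$ with $D(U_j)=D(V_j)=D_j$.

*Step 1: the cost of a cut.* Let $f$ be a loop supported in $[T,\infty)$ with $T>t_L$. Write $E=E(f)$, $v_j=x(t_j)$ and $E_j=\int_{t_{j-1}}^{t_{j+1}}(f^2+u^2)$. We have
$$v_j\wedge\xi(t)=u(t)-\int_{t_j}^tK(s,t)f(s)\,ds .$$
On each $\Delta_i$, both triangular parts of the kernel $K$ have Hilbert–Schmidt norm $1$. Hence $\int_{t_{j-1}}^{t_{j+1}}(v_j\wedge\xi)^2\le2E_j$.

If $D(U)>0$ and $v\in\mathbb R^2$, the function $g=1_U\,\xi^{\mathsf T}\Omega(U)^{-1}v$ satisfies $\int g\xi=v$. The $2\times2$ inversion formula gives
$$\|g\|^2=v^{\mathsf T}\Omega(U)^{-1}v=D(U)^{-1}\int_U(v\wedge\xi)^2 .$$
We thus obtain $g_j$ supported in $U_j$ and $h_j$ supported in $V_j$ with
$$\int g_j\xi=\int h_j\xi=v_j,\qquad\|g_j\|^2,\ \|h_j\|^2\le2E_j/D_j .$$

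*Step 2: cutting.* Since $\sum_jE_j\le2E$, the sum of $E_j$ over some residue class modulo $L$ is at most $2E/L$. Let $\mathcal C$ consist of this class and all $j$ with $D_j=L$. Then $\sum_{j\in\mathcal C}E_j/D_j\le4E/L$.

For consecutive elements $j<k$ of $\mathcal C$, let $\chi_j=1_{[t_j,t_k]}$ and define the loop
$$f^j=h_j+\chi_jf-g_k,$$
with associated functions $x^j,u^j$. Almost everywhere,
$$x^j(t)-\chi_j(t)x(t)=\Big(\int_1^th_j\xi-v_j1_{t>t_j}\Big)-\Big(\int_1^tg_k\xi-v_k1_{t>t_k}\Big).$$
The first bracket equals $\int_{t_{j-1}}^th_j\xi$ on $\Delta_{j-1}$, equals $-\int_t^{t_{j+1}}h_j\xi$ on $\Delta_j$, and vanishes elsewhere. Its wedge product with $\xi(t)$ therefore has $L^2$ norm at most $\|h_j\|$. The second bracket is treated in the same way.

So $\|f^j-\chi_jf\|$ and $\|u^j-\chi_ju\|$ are both at most $\|h_j\|+\|g_k\|$. The squares of these bounds sum to at most $32E/L$. By Cauchy–Schwarz, with an absolute constant $C$,
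$$\mathcal A(f)\le\sum_{j\in\mathcal C}\mathcal A(f^j)+CL^{-1/2}E,\qquad\sum_{j\in\mathcal C}\|f^j\|^2\le CE.\tag{10}$$

*Step 3: the size of the pieces.* The loop $f^j$ is supported in the interval $I^j=V_j\cup[t_j,t_k]\cup U_k$. If $I\subset I'$, $D(I)=1$ and $D(I')\le L$, then $\Omega(I')\le L\Omega(I)$. This is because both eigenvalues of $\Omega(I)^{-1}\Omega(I')$ are at least $1$ and their product is at most $L$. Since $D_i<L$ for $j<i<k$, we get
$$\Omega(V_j)\le L\Omega(\Delta_j),\qquad\Omega(\Delta_i)\le L\Omega(\Delta_{i-1})\ \ (j<i<k),\qquad\Omega(U_k)\le L\Omega(\Delta_{k-1}).$$
As $k-j\le L$, this gives $\Omega(I^j)\le(L+2)L^L\Omega(\Delta_j)$. So $D(I^j)\le(L+2)^2L^{2L}$.

Moreover $f^j=0$ unless $t_k>T$. Hence $\alpha(I^j)\to0$ as $T\to\infty$, uniformly over all nonzero pieces. By (10), $\mathcal A(f)\le(o(1)+CL^{-1/2})E$. Since $L$ is arbitrary, (G) follows. ∎

### 3.3. Positive area and negative cycles

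For a measurable map $e:[0,1]\to S^1$, define loops, $\alpha(e)$ and $\mathcal N(e)$ as above, with $e$ in place of $\xi$ and $[0,1]$ in place of $I$. The monotone angle in Case 2 below is the structure found for semibounded canonical systems in [WW]; see also [RS1].

**Lemma 7.** *For any sequence of such maps, $\alpha(e_k)\to0$ if and only if $\mathcal N(e_k)\to0$.*

*Proof.* Let $\nu_k$ be the image of Lebesgue measure under $t\mapsto(t,e_k(t))$. It suffices to treat subsequences along which $\nu_k$ converges weakly to a measure $\nu$ on $[0,1]\times S^1$. The first marginal of $\nu$ is Lebesgue measure.

A *chain* is a finite sequence of points $(t_i,y_i)\in\operatorname{supp}\nu$ with $t_1<\dots<t_m$. Write $\kappa_{ij}=y_i\wedge y_j$. A *negative cycle* is a chain with $m\in\{3,4\}$ and $\kappa_{12}\cdots\kappa_{m-1,m}\kappa_{1m}<0$. This product is unaffected by sign changes of the $y_i$.

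The sets $\{t_i=t_j\}$ are null for the product measures, so $\mathcal N(e_k)$ converges to the corresponding integral for $\nu$. The limit is positive exactly when a negative cycle exists.

*Case 1: a negative cycle exists.* We show $\liminf\alpha(e_k)>0$. Take a shortest negative cycle. There are real numbers $\beta_i$ with
$$\sum_i\beta_iy_i=0,\qquad a:=\sum_{i<j}\beta_i\beta_j\kappa_{ij}>0 .$$
For $m=3$, take $\beta=(\kappa_{23},-\kappa_{13},\kappa_{12})$, which gives $a=-\kappa_{12}\kappa_{23}\kappa_{13}$. For $m=4$, change signs so that $\kappa_{12},\kappa_{23},\kappa_{34}>0>\kappa_{14}$. The four triple products are nonnegative, which forces $\kappa_{13}=\kappa_{24}=0$. So $y_3=-y_1$ and $y_4=-y_2$, and $\beta_i=1$ gives $a=2\kappa_{12}$. Then absorb the sign changes into the $\beta_i$.

For small $\rho>0$, let $O_{ik}$ be the set of $t$ such that $(t,e_k(t))$ is within distance $\rho$ of $(t_i,y_i)$. Then $\liminf_k|O_{ik}|>0$. Since $y_1,y_2$ are independent, changing $\beta_1,\beta_2$ by $O(\rho)$ makes
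$$f_k=\sum_i\beta_i|O_{ik}|^{-1}1_{O_{ik}}$$
a loop. For fixed $\rho$ and large $k$ the norms $\|f_k\|$ are bounded, and $\mathcal A(f_k)=a+O(\rho)$. Taking $\rho$ small proves the claim.

*Case 2: no negative cycle exists.* We show $\alpha(e_k)\to0$. For a chain, let $\gamma_i\in[0,\pi)$ be the counterclockwise angle from the line $\mathbb Ry_i$ to the line $\mathbb Ry_{i+1}$. We claim that
$$\sum_i\gamma_i\le\pi.\tag{11}$$
In a shortest violating chain, all $\gamma_i>0$ and $\gamma_1+\gamma_2\ge\pi$, since otherwise a point could be deleted without changing the sum. Thus either $m=3$, or $m=4$ and $\gamma_1+\gamma_2=\pi$. In both cases $\pi<\sum\gamma_i<2\pi$. The cycle product $\sin(\sum\gamma_i)\prod\sin\gamma_i$ is then negative, a contradiction.

Every fibre of $\operatorname{supp}\nu$ over $[0,1]$ is nonempty. Suppose $m$ fibres each contain two vectors whose lines make an angle at least $\eta$. Choosing successively, we get a chain with all $\gamma_i\ge\eta/2$, so (11) bounds $m$. Hence, outside a countable set of $t$, the fibre lies in a single line.

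For these $t$, let $\varphi(t)\in[0,\pi]$ be the supremum of $\sum\gamma_i$ over chains that use only such times and end at time $t$. Inserting a point never decreases the sum. So for $s<t$, the difference $\varphi(t)-\varphi(s)$ is the largest sum over such chains from $s$ to $t$. It is nonnegative and congruent modulo $\pi$ to the angle between the two lines. Extend $\varphi$ monotonically to $[0,1]$. After a fixed rotation, the line at almost every $t$ is spanned by $e(t)=(\cos\varphi(t),\sin\varphi(t))$. Since $e$ is continuous outside a countable set,
$$\int_0^1(e_k\wedge e)^2dt\to\int(y\wedge e(t))^2\,d\nu(t,y)=0.\tag{12}$$

Take any loops $f_k$ for $e_k$ with $\|f_k\|\le1$. Along a subsequence, their curves $x_k$ converge uniformly and weakly in $H^1$ to a closed curve $x$. So $\mathcal A(f_k)\to\int x\wedge x'$. By (12), $x'=ge$ with $g\in L^2$ and $\int ge=0$. The Lipschitz function
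$$h(\theta)=\int_0^1g(s)\sin\big((\theta-\varphi(s))_+\big)\,ds$$
therefore vanishes outside $(0,\pi)$. In the sense of distributions, $h''+h$ is the image of the measure $g\,ds$ under $\varphi$. Monotonicity of $\varphi$ and Wirtinger's inequality give
$$\int_0^1 x\wedge x'=\int_0^1g(t)h(\varphi(t))\,dt=\int_0^\pi(h^2-h'^2)\le0 .$$
Hence $\alpha(e_k)\to0$. ∎

### 3.4. Conclusion

If $D(I)=0$, then $\alpha(I)=\mathcal N(I)=0$. Otherwise apply a matrix of $SL_2(\mathbb R)$ to $\xi$ so that $\Omega(I)$ becomes scalar. This preserves $K$ and the loops, and gives $\ell:=\int_I|\xi|^2=2\sqrt{D(I)}$.

Map $I$ onto $[0,1]$ by $d\tilde t=|\xi|^2dt/\ell$. Put $e=\xi/|\xi|$ and $\tilde f=\sqrt\ell\,f/|\xi|$. This preserves norms and loops, and $\alpha(I)=\ell\,\alpha(e)$. The two terms of $\mathcal N(I)$ are $\ell^3$ and $\ell^4$ times those of $\mathcal N(e)$. In particular,
$$\alpha(I)\le\ell,\qquad\mathcal N(I)\le\ell^3/6+\ell^4/24\le2(1+D(I))^2 .$$
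So (2) says exactly that $\mathcal N(I_k)\to0$ for every admissible sequence.

Given an admissible sequence, pass to a subsequence on which $\ell_k$ converges. If the limit is $0$, then $\alpha(I_k)$ and $\mathcal N(I_k)$ both tend to $0$. If the limit is positive, Lemma 7 shows that one tends to $0$ exactly when the other does. Lemma 6 completes the proof. ∎

## 4. Proof of Theorem 3

### Part (a)

Choose $C\ge0$ with $B_{2k-1}\ge-C$ for all $k$. Let $u\in\mathcal D_N$ with $N$ large, and put $f=Ju$, $u_o=\Pi_ou$ and
$$q=\sum_{n\text{ odd}}\langle(B_n+C)u_n,u_n\rangle+\sum_{n\text{ even}}\langle|B_n|u_n,u_n\rangle\ge0 .$$
The off-diagonal blocks join sites of opposite parity, so
$$\langle Ju,u\rangle=2\operatorname{Re}\langle f,u_o\rangle+C\|u_o\|^2-q.\tag{13}$$

Below, $o(1)$ refers to $N\to\infty$ and is uniform in $u$ and $n$. Growth along $S$ gives $\sum_{n\in S}|u_n|^2\le o(1)\,q$. For odd $n\notin S$, the equation at site $n-1$ reads
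$$u_n=-A_{n-1}^{-1}A_{n-2}^*u_{n-2}+A_{n-1}^{-1}(f_{n-1}-B_{n-1}u_{n-1}).$$
By (3),
$$|u_n|\le O(1)\,|u_{n-2}|+o(1)\Big(|f_{n-1}|+\big||B_{n-1}|^{1/2}u_{n-1}\big|\Big).$$
Iterate back to the preceding element of $S$, which takes a bounded number of steps. Squaring and summing gives $\|u_o\|^2\le o(1)(q+\|f\|^2)$. For any $\varepsilon>0$ and large $N$, (13) now yields
$$\langle Ju,u\rangle\le\varepsilon\|f\|^2+(C+\varepsilon^{-1})\|u_o\|^2-q\le2\varepsilon\|Ju\|^2 .$$
This inequality extends to the graph closure of $\mathcal D_N$, which has finite codimension. It fails for every nonzero vector in the spectral subspace of $(0,1/(2\varepsilon))$. That subspace is therefore finite-dimensional. The proof with the parities interchanged is identical.

### Part (b)

If the gaps are bounded and eventually even, then $S$ is eventually contained in one parity class. Part (a) applies with $c$ large.

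For any other $S$ we construct a scalar counterexample from finite pieces.

**Claim.** *Let $\lambda\in\mathbb R$ and $j\in\mathbb N$. For every sufficiently large $r$ there are finite intervals, arbitrarily far to the right, on which one can choose*

- *entries $a_n\in\{r,2r\}$,*
- *entries $b_n\ge j$ on $S$ and $b_n=0$ off $S$,*
- *a unit vector $u$ supported in the interior,*

*such that $\|(\tau-\lambda)u\|\le1/j$.*

If the gaps are unbounded, take $a_n=r>|\lambda|$ inside a long gap. Let $u$ be a normalized truncation of $e^{in\vartheta}$, where $2r\cos\vartheta=\lambda$.

Otherwise some odd $p$ occurs as a gap infinitely often, so $s,s+p\in S$ for arbitrarily large $s$. On $\ell^2(\mathbb Z)$, let $U$ interchange the sites $2k$ and $2k+1$, and let $V$ interchange the sites $2k-1$ and $2k$. We use the familiar dimer chain $H=2U+V$ and its perturbation
$$H_s=H+Y_s,\qquad Y_s=r^{-1}(j1_{S-s}-\lambda).$$
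For $r\ge2(j+|\lambda|)$ we have $\|V+Y_s\|\le3/2$, and
$$H_s^{-1}=\tfrac12U\sum_{m\ge0}\big(-\tfrac12(V+Y_s)U\big)^m.\tag{14}$$
The same series with $Y_s=0$ shows that $H^{-1}$ has zero diagonal and that
$$H^{-1}\delta_0=\tfrac12\sum_{m\ge0}\big(-\tfrac12\big)^m\delta_{2m+1}.$$
Let $\Pi$ be the projection onto the sites $\{0,p\}$. Since $p$ is odd, $\Pi H^{-1}\Pi$ has the eigenvalue $-2^{-(p+1)/2}$. So for large $r$, independently of $s$, the matrix $\Pi H_s^{-1}\Pi$ has a negative eigenvalue $-1/t$, with a unit eigenvector $w$. The vector $y=H_s^{-1}w$ satisfies
$$(H_s+t\Pi)y=0,\qquad\|y\|\ge1/4 .$$
Thus $y$ is an eigenvector with eigenvalue $\lambda$ of the Jacobi matrix $rH+j1_{S-s}+rt\Pi$. After translation by $s$, this matrix has entries of the required kind.

By (14), $y$ decays exponentially, uniformly in $s$. Truncating it to $[-R,R]$ with $R>p$ produces an error of at most $4r\|y1_{|n|>R}\|$. Choose $R$ large, independently of $s$, normalize, and then take $s$ large. This proves the claim.

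Finally, let $(\lambda_j)$ list every rational number infinitely often. Apply the claim to $(\lambda_j,j)$ on successive disjoint intervals, with $r_j$ increasing to infinity. Between the $(j-1)$st and the $j$th interval, put $a_n=r_j$ and $b_n=j1_S(n)$. Then $a_n\to\infty$, $a_{n-1}/a_n\le2$, and (4) holds. Every rational number has a Weyl sequence, so $\sigma_{\rm ess}(J)=\mathbb R$. ∎
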